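\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\x}{\mathbf x}
\newcommand{\ko}{\mathcal O}
\newcommand{\kl}{\mathcal L}
\newcommand{\kh}{\mathcal H}
\newcommand{\km}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{\Large\bf Semicontinuity for Cohen--Macaulay modules\\ of fixed rank on curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
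\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

One expects the modules over a singularity to become easier to classify when the singularity is deformed. Kn\"orrer \cite{Kn} made this precise for reduced curves: the number of parameters of Cohen--Macaulay modules of a given rank is upper semicontinuous in flat families. Drozd and Greuel \cite[Theorem 4.9]{DG} treated non--commutative algebras $\La$ of Krull dimension 1 without nilpotent ideals. Their theorem concerns an auxiliary number $b(n,\La)$, which takes into account the modules lying between $\La^n$ and $\Gamma^n$ for overrings $\Gamma$. It is related to the actual number of parameters $p(n,\La)$ by $b(n,\La)\le p(n,\La)\le b(n\ell_0,\La)$, where $\ell_0$ is the rational length of $\widehat\La$. There are parallel results for finite--dimensional algebras \cite{Ge} and for their derived categories \cite{D}.

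The method of Drozd and Greuel depends on projective parameter spaces. On a surface, however, a limit of Cohen--Macaulay modules is in general only torsion--free, and its parameters may disappear when it is replaced by its reflexive hull. Two related facts are classical in characteristic 0. The geometric genus, which is the number of parameters in rank 1, is semicontinuous \cite{El}, and quotient singularities deform to quotient singularities \cite{EV}. The expectation that a tame surface singularity does not deform to a wild one is recorded in \cite[\S 8]{BD}. We know of no earlier theorem for surfaces in a fixed rank $n\ge2$.

In this paper we prove that $p(n,\La)$ itself is upper semicontinuous, both for non--commutative curves and for {\em normal surfaces} (Theorem \ref{main}). On surfaces we fix the determinant as well as the rank: $p(n,\La)$ refers to modules with trivial determinant. The base may be any noetherian scheme. The heart of the matter is the local inequality
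\[
p(n,\La_1)+\dots+p(n,\La_s)\le p(n,\La_0),
\]
where $\La_0$ splits into $\La_1,\dots,\La_s$ under a deformation (Theorem \ref{local}). It needs neither reducedness nor normality, provided the modules are locally free on the punctured spectrum. In this generality it is false in dimension 3 (Proposition \ref{three}).

Among all ways of specializing a family of modules we choose one with the smallest numerical invariants, and show that it loses no parameters. The use of an extremal specialization is in the spirit of Langton \cite{La}. For surfaces we construct a noetherian deformation ring which records the reflexive hull and the position of the finite length defect, but forgets the module structure of that defect. It is a local substitute for the Donaldson--Uhlenbeck compactification (cf.\ \cite{Li}), from which the idea is taken.

Some questions are not settled here. For modules with arbitrary determinant on surfaces we obtain the inequality only with $n+1$ in place of $n$ on the right (Corollary \ref{all}). The special fibre of our three--dimensional example is not reduced, so it says nothing about isolated singularities. Nor do we prove that tameness is an open condition.

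\section{Cohen--Macaulay algebras}

The fields $k\subset L$ are algebraically closed, and $n\ge1$. Let $d$ be 1 or 2, and let $\x$ stand for $x$ or for $x,y$ accordingly.

\begin{definition}
A {\bf CM--algebra} of dimension $d$ is a $k[[\x]]$--algebra $\La$ which is free of finite rank as a module, and commutative if $d=2$. Put $\La_L=\La\otimes_{k[[\x]]}L[[\x]]$. A {\bf lattice of rank} $n$ over $L$ is a $\La_L$--module $M$, free of finite rank over $L[[\x]]$, such that
\begin{itemize}
\item for $d=1$, $M[1/x]\simeq\La_L[1/x]^n$;
\item for $d=2$, $M$ is a vector bundle of rank $n$ on $U=\Spec\La_L\setminus V(x,y)$.
\end{itemize}
Call $M$ {\bf orientable} if $d=1$, or if $d=2$ and this bundle has trivial determinant.
\end{definition}

If $d=1$ and $\La$ has no nilpotent ideals, or if $d=2$ and $\La$ is normal, the lattices are just the maximal Cohen--Macaulay modules of constant rank. For $d=2$ lattices correspond to vector bundles on $U$ by taking global sections.

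For large $a$ the multiplications by $x^a$ and $y^a$ on a lattice $M$ factor through a free module. Fix $N\ge2a$ and denote by a bar the reduction modulo the $N$--th powers of $\x$. Put
\[
e(M)=\sum_{i=1}^d\dim_L\Ext^i_{\La_L}(M,M).
\]
The following lemma is a version of Maranda's theorem (cf.\ \cite[Ch.\ 15]{LW}).

\begin{lemma}\label{trunc}
\begin{enumerate}
\item[(a)] If $M'$ is a lattice and $\bar M'\simeq\bar M$, then $M'\simeq M$.
\item[(b)] The map $\Ext^1_{\La_L}(M,M)\to\Ext^1_{\bar\La_L}(\bar M,\bar M)$ is injective.
\item[(c)] $\dim\End\bar M=n^2\dim\bar\La+e(M)$.
\end{enumerate}
\end{lemma}

\pf We take $d=2$; for $d=1$ omit the steps involving $y$. The elements $x^a,y^a$ annihilate $\Ext^i(M,-)$ for $i>0$. Hence a map $M\to\bar M'$ agrees modulo $y^a$ with a map to $M'/x^NM'$, and the latter agrees modulo $x^a$ with a map to $M'$. Nakayama's lemma and equality of ranks give (a). With $M_1=M/x^NM$ we have exact sequences
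\[
0\to\Ext^1(M,M)\to\Ext^1(M,M_1)\to\Ext^2(M,M)\to0,
\]
\[
0\to\Hom(M,M_1)/y^N\to\Hom(M,\bar M)\to\Ext^1(M,M_1)\to0,
\]
and $\Ext^1(M,M_1)$ embeds in $\Ext^1(M,\bar M)$. This gives (b). It also gives (c), since $\Hom(M,M_1)$ is free over $L[[y]]$ of the same rank as $(\End M)/x^N$, q.e.d.

\medskip
Let $d=2$. A {\bf row} is an element $f\in\La_L^{n+1}$ whose entries generate an ideal $(f)$ of finite colength. It defines a bundle $E_f=\ko_U^{n+1}/\ko_Uf$ and an orientable lattice $M(f)=H^0(U,E_f)$. The maps $v\mapsto f_iv-v_if$ show that $(f)$ acts on $M(f)$ through a free module. The next lemma is a form of the classical Bourbaki sequence (cf.\ \cite{HK}).

\begin{lemma}\label{rows}
Let $d=2$, let $M$ be an orientable lattice of rank $n$, and let $M'\subset M$ have finite colength. Then some $n+1$ elements of $M'$ generate $M$ on $U$, and $M\simeq M(f)$, where $f$ is the row of their signed maximal minors. If $\La$ is normal and local, they can be chosen so that $(f)$ is a reduction of the image of $\bigwedge^nM'\to\La_L$.
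\end{lemma}

\pf We may suppose $\La$ local. Generators of $M'$ define a map from $U$ to a Grassmannian. The closure of its graph is proper over $\Spec\La_L$, with closed fibre of dimension at most 1. So $n+1$ general linear combinations of the generators generate the tautological quotient bundle on that fibre, hence everywhere. On $U$ the kernel of the resulting surjection is generated by $f$. On the closure of the graph the two ideals in the last assertion generate the same sheaf, so they have the same integral closure, q.e.d.

\section{Families of modules}

Let $M$ be a lattice over $L$. Consider $\bar M$ as an $L$--point of the scheme $J$ of $\bar\La$--modules of its dimension, on which the general linear group $G$ acts. Let $k(M)\subset L$ be the smallest perfect field of definition over $k$ of the orbit closure of $\bar M$. By Lemma \ref{trunc}, an automorphism of $L/k$ is trivial on $k(M)$ if and only if it preserves the isomorphism class of $M$. Thus $k(M)$ does not depend on the truncation.

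\begin{definition}
Put $t(M)={\rm tr.deg}_k\,k(M)$. The {\bf number of parameters} $p(n,\La)$ is the supremum of $t(M)$ over all $L$ and all orientable lattices $M$ of rank $n$ over $L$.
\end{definition}

If $Z(M)\subset J$ is the smallest closed $k$--subvariety containing the orbit, then, computing the transcendence degree of a generic point of the orbit, we get
\begin{equation}\label{t}
t(M)=\dim Z(M)-\dim G\bar M .
\end{equation}
If $M$ is the generic member of a family over an irreducible variety, $t(M)$ is the dimension of the base minus that of a general isomorphism class in it.

All orientable lattices occur in the following families. For $d=1$ let $V_\nu$ be the projective scheme of submodules of $\La^n$ containing $x^\nu\La^n$. For $d=2$ put $\mathfrak n=(x,y)\La$, and let $V_\nu$ be the constructible set of classes modulo $\mathfrak n^{\nu+1}$ of rows with $(f)\supset\mathfrak n^\nu$. Two rows in one class differ by an invertible matrix. In both cases a point $o\in V_\nu(L)$ defines an orientable lattice $M_o$, for which one can take $a=\nu$, and each orientable lattice arises for some $\nu$. So $p(n,\La)$ is the usual number of parameters, as in \cite[\S 3]{DG}. It does not change when $k$ is enlarged.

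\begin{proposition}\label{ks}
Let $D$ be a complete noetherian local domain over $k$ with residue field $k$. Let $\kh$ be a $\La\otimes_{k[[\x]]}D[[\x]]$--module, free of finite rank over $D[[\x]]$. Suppose that $H=\kh/\m_D\kh$ and $H'=\kh\otimes_{D[[\x]]}L[[\x]]$, where $L\supset D$, are lattices of rank $n$, and that the Kodaira--Spencer map $(\m_D/\m_D^2)^*\to\Ext^1(H,H)$ is injective. Then $e(H')\le e(H)$, and in case of equality $t(H')\ge\dim D$.
\end{proposition}

\pf Choose $N$ suitable for both lattices. A basis of $\bar\kh$ gives a map $\Spec D\to Z(H')$ with closed point $\bar H$ and generic point $\bar H'$. By Lemma \ref{trunc}(c) and semicontinuity of orbit dimensions, $e(H')\le e(H)$, with equality if and only if $\dim G\bar H'=\dim G\bar H$.

Let $G_1$ be a smooth formal subscheme of $G$ at 1 whose tangent space is complementary to $\End\bar H$. By Lemma \ref{trunc}(b), the action map $G_1\times{\rm Spf}\,D\to Z(H')$ is injective on tangent spaces, hence surjective on complete local rings. Therefore $\dim Z(H')\ge\dim G\bar H+\dim D$. Now use (\ref{t}), q.e.d.

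\section{Degenerations}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. An {\bf extension} of $R$ is a ring $R'$ of the same kind which dominates $R$; we then write $\pi',K',k'$. Any noetherian local domain dominating $R$ is dominated by an extension \cite[II, 7.1.7 and $0_{\rm III}$, 10.3.1]{EGA}. In particular, any finitely generated field over $K$ lies in some $K'$.

\begin{definition}
A {\bf degeneration} consists of a finite local commutative $R[[\x]]$--algebra $C$, a finite $C$--algebra $\La$ which is free over $R[[\x]]$, and distinct $R$--homomorphisms $\sigma_1,\dots,\sigma_s:C\to R$, the {\bf marked points}. For $d=2$ we require $\La=C$. Put
\[
\La_0=\La/\pi\La,\qquad
\La_i=\varprojlim_\nu\,\bigl(\La/(\ker\sigma_i)^\nu\La\bigr)\otimes_R\bar K,\qquad
\La_\eta=\La_1\times\dots\times\La_s .
\]
\end{definition}

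These are CM--algebras; on $\La_i$ we use the parameters $\x-\sigma_i(\x)$. The numbers $t$ for $\La_\eta$ are always taken relative to $\bar K$.

For a complete noetherian local $R$--algebra $B$ with $\pi\in\m_B$ put $\La_B=\La\otimes_{R[[\x]]}B[[\x]]$. An $R$--homomorphism $B\to B'$ of such algebras induces $\La_B\to\La_{B'}$ coefficientwise, {\em even if it is not local}. Since $\La_B/(\ker\sigma_i)^\nu=(\La/(\ker\sigma_i)^\nu)\otimes_RB$, a homomorphism $B\to L\supset\bar K$ induces $\La_B\to(\La_\eta)_L$, compatibly with these base changes.

Let $o$ be a $K'$--point of the set $V_\nu$ for $\La_\eta$. Let $Z$ be its Zariski closure over $\bar K$ and $m=\dim Z$. After a finite extension of $R'$, the variety $Z$ is defined over $K'$. Being generic, $o$ is a smooth point of it. Local coordinates $u=(u_1,\dots,u_m)$ identify the completed local ring of $Z_{K'}$ at $o$ with $\widehat O=K'[[u]]$; let $o(u)$ be the corresponding $\widehat O$--point. Functions regular at $o$ are algebraic power series and so converge near $u=0$. Hence, after rescaling $u$, any finitely many of them whose values at $o$ lie in $R'$ belong to
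\[
O=R'[[u]].
\]
We call $O$ a {\bf disc around} $o$. For every $K'$--homomorphism $\alpha:\widehat O\to L$ the point $o_\alpha=\alpha(o(u))$ specializes to $o$. So it is again generic in $Z$, and $t(M_{o_\alpha})=t(M_o)$.

\begin{lemma}\label{disc}
Let $A\subset O$ be a complete noetherian local $R'$--subalgebra, dominated by $O$, such that the isomorphism class of $M_{o_\alpha}$ depends only on $\alpha|_A$. Then $A$ has a prime ideal $\mathfrak r\ni\pi'$ with $\dim A/\mathfrak r\ge t(M_o)$.
\end{lemma}

\pf Put $t=t(M_o)$ and $\mathfrak q=A\cap(u)$, so that $A=R'\oplus\mathfrak q$. Let $\alpha$ have as kernel a prime $\mathfrak P\supset\mathfrak q\widehat O$. Then $M_{o_\alpha}\simeq M_o$. The field $\bar K(M_{o_\alpha})=\bar K(M_o)$ has transcendence degree $t$, and its elements are algebraic both over $K'$ and over $\bar K(o_\alpha)$. So $K'(o_\alpha)$ has transcendence degree at most $m-t$ over $K'$, whence $\dim\widehat O/\mathfrak P\le m-t$. From $m\le{\rm ht}\,\mathfrak q+\dim\widehat O/\mathfrak q\widehat O$ we get ${\rm ht}\,\mathfrak q\ge t$. Thus $\dim A\ge t+1$ and $\dim A/\pi'A\ge t$, q.e.d.

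\begin{proposition}\label{curves}
If $d=1$, then $p(n,\La_\eta)\le p(n,\La_0)$.
\end{proposition}

\pf Call a {\em model} any submodule $M\subset\La_{R'}^n$ whose quotient is free of finite rank over $R'$. It defines lattices $M_0$ and $M_\eta$ of rank $n$. Let $t\le p(n,\La_\eta)$ be an integer. For suitable $R'$ and $\nu$ there is $o\in V_\nu(K')$ with $t(M_o)\ge t$, and the preimage of $M_o$ in $\La^n_{R'}$ is a model with $M_\eta=M_o$. Among all models with $t(M_\eta)\ge t$, over all extensions, choose $M$ with minimal $e(M_0)$, and now write $M_\eta=M_o$ for this $M$.

Decompose $(\La^n_{R'}/M)\otimes K'$ according to its support. Replace the part at the marked points by the quotient given by $o(u)$, and keep the rest. For a suitable distinguished polynomial $h\in R'[x]$ this is an $\widehat O$--point of a Grassmannian of $\La_{R'}^n/h\La_{R'}^n$, whose value at $u=0$ is the $R'$--point $M$. So it is an $O$--point for a disc $O$ around $o$. It gives a submodule of $\La_O^n$ which is a flat deformation of $M_0$.

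Since $\Ext^1(M_0,M_0)$ is finite--dimensional, $M_0$ has a miniversal deformation over a complete noetherian local $R'$--algebra $T$ \cite{Sch}. Our deformation is induced by a map $T\to O$. Let $A$ be its image and $\km$ the induced $\La_A$--module, which is free over $A[[x]]$. Take $\mathfrak r$ from Lemma \ref{disc} and an extension $R''$ dominating $A_{\mathfrak r}$. Put $M''=\km\otimes_{A[[x]]}R''[[x]]$.

Lift to $\km$ a basis of $M_0[1/x]$ contained in $M_0$. By Weierstrass preparation, the determinant of the resulting map $\La_A^n\to\km$ is a unit times a monic polynomial. The same is then true for the adjugate map $\km\to\La_A^n$, which therefore makes $M''$ a model. As $A$ embeds both in $R''$ and in $\widehat O$, we have $t(M''_\eta)=t(M_o)\ge t$. So $e(M''_0)\ge e(M_0)$ by minimality. Since $D=A/\mathfrak r$ is a quotient of $T/\pi'T$, Proposition \ref{ks} applies over $k'$ and gives $t(M_0'')\ge\dim D\ge t$, q.e.d.

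\section{Degenerations of surfaces}

In this section $\La$ is a degeneration with $d=2$. A {\bf row over} $B$ is an element $f\in\La_B^{n+1}$ such that $\La_B/(f)$ is finite over $B$. Equivalently, its reduction $f_0$ modulo $\m_B$ is a row. Equivalently again, $(f)$ contains a monic polynomial in $x$ and one in $y$, a condition preserved by all our base changes. Put
\[
Q_f=\La_B^{n+1}/\La_Bf,\qquad
\omega_B=\Hom_{B[[\x]]}(\La_B,B[[\x]]),\qquad
W_f=\omega_B/(f)\omega_B .
\]
The module $W_f$ is finite over $B$. The module $Q_f$ is flat over $B$, because multiplication by $f_0$ is injective.

For artinian $B$, let $E_f$ be the bundle defined by $Q_f$ on $U_B=\Spec\La_B\setminus V(x,y)$. For general $B$, a bundle will mean a compatible system of bundles over the rings $B/\m_B^j$, and $H^0$ the limit of their modules of sections. There is a natural exact sequence of $\La_B$--modules
\begin{equation}\label{seq}
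0\to Q_f\to H^0(E_f)\to\Hom_B(W_f,B)\to0 .
\end{equation}
Indeed, for artinian $B$ we have $H^0(U_B,\ko)=\La_B$, while $H^1(U_B,\ko)$ is the continuous $B$--dual of $\omega_B$. So (\ref{seq}) comes from the cohomology sequence of $0\to\ko\to\ko^{n+1}\to E_f\to0$. It stays exact in the limit, as the left terms form a surjective system.

\begin{lemma}\label{equiv}
Let $f,g$ be rows over $B$ with $E_f\simeq E_g$. For $\alpha:B\to L\supset\bar K$ let $f_\alpha,g_\alpha$ be their images over $(\La_\eta)_L$. Then $M(f_\alpha)\simeq M(g_\alpha)$.
\end{lemma}

\pf By (\ref{seq}), $Q_f$ and $Q_g$ lie in one finitely generated $\La_B$--module, with quotients annihilated by a monic polynomial in $x$ and one in $y$. After base change the two inclusions are isomorphisms on the punctured spectrum, q.e.d.

\begin{definition}
A {\bf model} is a row $f$ over an extension $R'$. Denote by $f_\eta$ its image over $(\La_\eta)_{\bar K'}$. Its {\bf defect} is
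\[
c(f)=\dim W_f\otimes k'-\dim W_f\otimes K',
\]
that is, the minimal number of generators of the $R'$--torsion submodule of $W_f$.
\end{definition}

By (\ref{seq}), $c(f)$ is the codimension in $M(f_0)$ of the sections which lift over $R'$.

\begin{lemma}\label{move}
\begin{enumerate}
\item[(a)] For every $o\in V_\nu(K')$ there is a model $f$ with $M(f_\eta)\simeq M_o$.
\item[(b)] Let $f$ be a model and $o\in V_\nu(K')$ the class of $f_\eta$, with $\nu$ large. There are a disc $O$ around $o$ and a row $\tilde f$ over $O$ which equals $f$ at $u=0$, has the class $o(u)$ at the marked points, and satisfies ${\rm rank}_O\,W_{\tilde f}=\dim W_f\otimes K'$.
\end{enumerate}
\end{lemma}

\pf (a) By the Chinese remainder theorem, some $f'\in\La_{R'}^{n+1}$ represents a non--zero scalar multiple of $o$. Take
\[
f=\Bigl(\prod_i(x-\sigma_i(x))^{\nu+1},\ \prod_i(y-\sigma_i(y))^{\nu+1},\ 0,\dots,0\Bigr)+\pi'f'.
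\]

(b) Let $\mathfrak b$ be the product of the primary components of $(f)$ in $\La_{R'}[1/\pi]$ at the unmarked points. The projection of $\mathfrak b^{\oplus(n+1)}$ to the space of classes modulo $\mathfrak n^{\nu+1}$ at the marked points has a $K'$--linear section $\psi$. For a suitable disc, $\tilde f=f+\psi(o(u)-o)$ is a row over $O$. It is congruent to $f$ modulo $\mathfrak b$, and its class over $\Frac O$ is, like $o$, a generic point of $Z$. So the quotients of $W_{\tilde f}\otimes\Frac O$ by $\mathfrak b$, and by $\mathfrak n^{\nu+1}$ at the marked points, have the same dimensions as those of $W_f\otimes K'$. This gives ${\rm rank}\,W_{\tilde f}\ge\dim W_f\otimes K'$. The opposite inequality follows by specializing to $u=0$, q.e.d.

\medskip
The next proposition is the main step.

\begin{proposition}\label{step}
For every model $f$ there is a model $g''$ such that $t(M(g''_\eta))=t(M(f_\eta))$ and, in the lexicographic order,
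\[
\bigl(c(g''),\,e(M(g''_0))\bigr)\le\bigl(c(f),\,e(M(f_0))\bigr).
\]
If equality holds, then $t(M(g''_0))\ge t(M(f_\eta))$.
\end{proposition}

\pf Take $O$ and $\tilde f$ from Lemma \ref{move}. Put $c=c(f)$, $E_0=E_{f_0}$ and $H=M(f_0)$. In Steps 1--3, $B$ denotes an artinian local $R'$--algebra with residue field $k'$. All constructions are functorial in $B$ and extend to complete algebras by passing to the limit.

\medskip
{\em Step 1. Deformations of $E_0$ and their sections.} The scheme $U_B$ is covered by the affine sets $U_x$ and $U_y$. The \v Cech modules of $E_f\otimes B$ for this covering are $C^0\otimes B$ and $C^1\otimes B$, where $C^0,C^1$ are flat, $\pi'$--adically complete $R'$--modules. Choose $\La_{R'}$--linear endomorphisms $\theta_i$ of $C^1$ lifting cocycles which form a basis of $H^1(\mathcal End\,E_0)$; this is possible because $C^1$ is projective over the completed coordinate ring of $U_x\cap U_y$. For $\xi_i\in\m_B$, almost all zero, let $E_\xi$ be obtained from $E_f\otimes B$ by regluing with $1+\sum\xi_i\theta_i$.

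We have $E_{\tilde f}\simeq E_\xi$ for some $\xi$ over $O$. Indeed, the obstruction to lifting such an isomorphism from $O/\m^j$ to $O/\m^{j+1}$ lies in $H^1(\mathcal End\,E_0)\otimes\m^j/\m^{j+1}$, and it is removed by correcting the lift of $\xi$.

Let $\partial_\xi$ be the \v Cech differential of $E_\xi$. Lifting bases, choose decompositions of $R'$--modules $C^0=\sH\oplus C'$ and $C^1=C''\oplus\sK$ such that $\sH$ reduces to the kernel $H$, and $C''$ to the image, of the differential of $E_0$. The component $C'_B\to C''_B$ of $\partial_\xi$ is invertible. So for $h\in\sH_B$ there is a unique $\iota_\xi h\in h+C'_B$ whose differential lies in $\sK_B$. Put
\[
\delta_\xi=\partial_\xi\iota_\xi:\sH_B\to\sK_B,\qquad
X_\xi={\rm pr}_{\sH}\circ x\circ\iota_\xi,\qquad
Y_\xi={\rm pr}_{\sH}\circ y\circ\iota_\xi .
\]
Then $\iota_\xi$ identifies $\ker\delta_\xi$ with $H^0(E_\xi)$, and the $B$--linear operators $X_\xi,Y_\xi$ on $\sH_B$ act on this submodule as $x,y$. For complete $B$, the module $\sK_B$ embeds in a product of copies of $B$.

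If $E_\xi\simeq E_g$ for a row $g$, then, since $Q_g$ is flat, $P_g=\sH_B/Q_g$ is free of rank $\dim W_{g_0}$. The operators $X_\xi,Y_\xi$ act on $P_g$ and are nilpotent modulo $\m_B$. By (\ref{seq}), the kernel of $\delta_\xi$ on $P_g$ is $\Hom_B(W_g,B)$.

\medskip
{\em Step 2. Two polynomials.} Apply this over $O$ to $\tilde f$. The module $\sH_O/H^0(E_\xi)$ is finitely generated and torsion--free. By Lemma \ref{move}(b) it has rank $c$. Let $q(z),q'(z)$ be the characteristic polynomials of $X_\xi,Y_\xi$ on it, computed over $\Frac O$. They divide the characteristic polynomials on $P_{\tilde f}$. As $O$ is normal, they lie in $O[z]$ and are congruent to $z^c$ modulo $\m_O$. Let $h_1,\dots,h_\mu\in\sH$ lift generators of the module $H$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eqs}
\delta_\xi\,q(X_\xi)h_j=0,\qquad\delta_\xi\,q'(Y_\xi)h_j=0\qquad(1\le j\le\mu).
\end{equation}

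{\em Step 3. A noetherian ring.} Let $F(B)$ be the set of all triples $(\xi,q,q')$ over $B$ satisfying (\ref{eqs}), where $q,q'$ are monic of degree $c$ and congruent to $z^c$. The functor $F$ commutes with fibre products. We claim that its tangent space is finite--dimensional.

Over $k'[\varepsilon]$ the map $\delta_\xi$ is the product with the class $\xi\in H^1(\mathcal End\,E_0)$. So (\ref{eqs}) says that $x^c\xi$ and $y^c\xi$ lie in the kernel of the map $H^1(\mathcal End\,E_0)\to H^1(E_0)^\mu$ given by the $h_j$. If $\Omega$ is the module of relations among the generators of $H$, this kernel is the cokernel of $H^\mu\to\Hom(\Omega,H)$. It thus equals $\Ext^1(H,H)$, which has finite length. Hence $\xi$ is annihilated by a fixed power of $(x,y)$. Since $H^1(\mathcal End\,E_0)=H^2_{\m}(\End H)$ is an artinian module, the claim follows.

By \cite[Theorem 2.11]{Sch}, $F$ is pro--represented by a complete noetherian local $R'$--algebra $T$. The triple of Step 2 defines a map $T\to O$. Let $A$ be its image.

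\medskip
{\em Step 4. A row over $A$.} The bundle $E_\xi$ is defined over $A$, and we show that its determinant is trivial there. Carry out the construction of $\delta_\xi$ for the line bundle $\det E_\xi$. Over $O$ this line bundle is trivial, so all its sections lift and the resulting map vanishes. As $A\subset O$, it vanishes over $A$. Hence a nowhere vanishing section of $\det E_0$ lifts over $A$.

By (\ref{eqs}), all elements of $(x^c,y^c)H$ lift to sections of $E_\xi$ over $A$. By Lemma \ref{rows}, some $n+1$ of these sections generate $E_\xi$. Their signed minors form a row $g$ over $A$ with $E_g\simeq E_\xi$. By Lemma \ref{equiv}, $M(\tilde f_\alpha)\simeq M(g_\alpha)$ for every $\alpha:\widehat O\to L$. So Lemma \ref{disc} applies and gives a prime $\mathfrak r\ni\pi'$ such that $D=A/\mathfrak r$ has dimension at least $t(M(f_\eta))$.

Let $R''$ be an extension dominating $A_{\mathfrak r}$, and let $g''$ be the image of $g$ over $R''$. As $A$ embeds both in $R''$ and in $\widehat O$, we have $t(M(g''_\eta))=t(M(f_\eta))$.

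\medskip
{\em Step 5. The defect of $g''$.} Put $\ell=\dim W_{g_0}$. Let $\chi\in A[z]$ be the characteristic polynomial of $X_\xi$ on $P_g$, and $\chi_1$ that of $x$ on $W_g\otimes\Frac A$. Computing over $O$, we find
\begin{equation}\label{chi}
\chi=q\,\chi_1 .
\end{equation}
In particular, $\chi_1\in A[z]$ and $W_g$ has rank $\ell-c$.

Put $W''=W_g\otimes_AR''$ and let $\Theta$ be its torsion submodule. Then
\[
\dim\Theta\otimes k''=\dim W''\otimes k''-(\ell-c)\le c .
\]
The module $W_{g''}$ is the $(x,y)$--adic completion of $W''$, since the two have the same quotients by powers of $(x,y)$. In other words, it is the direct summand of $W''$ on which $x$ and $y$ are topologically nilpotent. Hence $c(g'')\le c$, and we are done unless $c(g'')=c$.

\medskip
{\em Step 6. The case $c(g'')=c$.} Now $\dim W''\otimes k''=\ell$, and $x,y$ are nilpotent on $\Theta\otimes k''$. The first fact means that $W_g\otimes D$ is free over the local domain $D$. So $\Hom_D(W_g\otimes D,D)$ maps onto $P_g\otimes k'$ and therefore equals $P_g\otimes D$. Consequently the image of $\chi$ in $k''[z]$ is the characteristic polynomial of $x$ on $W''\otimes k''$. By the second fact, this is the image of $z^c\chi_1$. Comparing with (\ref{chi}), we get $q=z^c$ in $D[z]$. In the same way $q'=z^c$ in $D[z]$.

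Let $\kh=H^0(E_\xi\otimes D)$. By (\ref{seq}) it is finitely generated over $\La_D$ and flat over $D$, with closed fibre $H$. So it is free over $D[[\x]]$. The module $\kh\otimes_{D[[\x]]}k''[[\x]]$ agrees with $Q_{g''_0}$ on the punctured spectrum, hence equals $M(g''_0)$.

Suppose that a tangent vector $D\to k'[\varepsilon]$ induces the trivial deformation of $H$. Then it induces the trivial deformation of $E_0$, so it kills all $\xi_i$. As $q=q'=z^c$ on $D$, it gives the zero element of $F(k'[\varepsilon])$. Since $D$ is a quotient of $T$, the tangent vector is zero. Thus Proposition \ref{ks} applies over $k'$. It gives $e(M(g''_0))\le e(H)$, and $t(M(g''_0))\ge\dim D$ in case of equality, q.e.d.

\section{Families of algebras}

\begin{theorem}\label{local}
For every degeneration of dimension $d\le2$ and every $n$,
\[
p(n,\La_1)+\dots+p(n,\La_s)\le p(n,\La_0).
\]
\end{theorem}

\pf Choosing lattices over the $\La_i$ with algebraically independent fields of definition, we see that the left side equals $p(n,\La_\eta)$. For $d=1$ use Proposition \ref{curves}. Let $d=2$ and let $t\le p(n,\La_\eta)$ be an integer. By Lemma \ref{move}(a) there are models $f$ with $t(M(f_\eta))\ge t$. Choose one for which $(c(f),e(M(f_0)))$ is lexicographically minimal. Then equality holds in Proposition \ref{step}, and $M(g''_0)$ is an orientable lattice of rank $n$ with $t(M(g''_0))\ge t$, q.e.d.

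\begin{definition}
Let $Y\to X$ be a morphism of finite type of noetherian schemes, and $\kl$ a coherent sheaf of $\ko_Y$--algebras, flat over $X$. Call $\kl$ a {\bf family with isolated singularities} in either of the following cases:
\begin{enumerate}
\item[(I)] the fibres of $Y$ are curves, and the geometric fibres of $\kl$ are Cohen--Macaulay of pure dimension $1$ and have no nilpotent ideals;
\item[(II)] $\kl=\ko_Y$, and the geometric fibres are normal surfaces.
\end{enumerate}
\end{definition}

Case (I) includes the families of \cite{DG}. A point $y\in Y$ defines a rational point of the fibre over $\overline{k(y)}$. Let $\La(y)$ be the completion of the fibre of $\kl$ at this point, and put $p(n,y)=p(n,\La(y))$. For $x\in X$ let $P(n,x)$ be the sum of these numbers over the closed points of the geometric fibre. Here is our main result.

\begin{theorem}\label{main}
For every family with isolated singularities and every $n$, the function $p(n,y)$ is finite and upper semicontinuous on $Y$. If $Y$, or merely the closed set $\{y\mid p(n,y)>0\}$, is proper over $X$, then $P(n,x)$ is upper semicontinuous on $X$.
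\end{theorem}

\pf We first bound, uniformly on $Y$, the colengths of the submodules or rows needed to represent all orientable lattices of rank $n$. Write $\La=\La(y)$.

In case (I), a geometric generic fibre of $\kl$ has a maximal overring $\Gamma$ \cite[Propositions 4.2, 4.3]{DG}. By Tsen's theorem $\Gamma$ is an Azumaya algebra over a smooth curve. It spreads out, with this property, over a finite cover of an open part of the reduced base. By noetherian induction there is $a$ such that every $\La(y)$ has a maximal overring $\Gamma$ with $x^a\Gamma\subset\La$. For a lattice $M$ of rank $n$ we may identify $\Gamma M$ with $\Gamma^n$, and then $x^{2a}\La^n\subset x^aM\subset\La^n$.

In case (II), the relative Jacobian ideal defines a subscheme quasi--finite over $X$. So the Jacobian ideal of $\La$ contains $\m^a$, with $a$ independent of $y$. This ideal annihilates $\Ext^1(M,-)$ for every lattice $M$, because it lies in the sum of the Noether differents of the Noether normalizations (cf.\ \cite[Ch.\ 15]{LW}). Hence each $z\in\m^a$ acts on $M$ through a free module. Taking determinants shows that, for orientable $M$, the element $z^n$ lies in the image of $\bigwedge^nM\to\La$. By Lemma \ref{rows}, $M\simeq M(f)$, where the multiplicity of $(f)$ is at most $(an)^2$ times that of $\La$. The colength of $(f)$ does not exceed its multiplicity, and the multiplicities of the $\La(y)$ are bounded.

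Now let $W\subset Y$ be closed and irreducible, and change the base to $W$. After shrinking $W$, choose parameters $\x$ along the diagonal section. By the above, one $\nu$ suffices for all $w\in W$, and we may truncate with $N=2\nu$. The sets $V_\nu$ for the $\La(w)$ are the fibres of a constructible subset of a $W$--scheme of finite type. By generic flatness and Chevalley's theorem, so are the sets $S_w$ of modules isomorphic to some $\bar M_o$. Let $S_{w,j}$ be the union of the orbits of dimension $j$ in $S_w$. By (\ref{t}),
\[
p(n,w)=\max_j\,(\dim S_{w,j}-j).
\]
This number is finite, and constant on a dense open subset of $W$. So $p(n,y)$ is a constructible function.

If $y$ specializes to $y_0$, choose $\Spec R\to Y$ sending the generic point to $y$ and the closed point to $y_0$. Change the base to $R$ and complete at the closed point of the resulting section. We obtain a degeneration with one marked point, and Theorem \ref{local} gives $p(n,y)\le p(n,y_0)$. This proves the first assertion.

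The closed sets $\{p(n,y)\ge i\}$, $i\ge1$, are quasi--finite over $X$, so $P(n,x)$ is constructible too. Given a specialization in $X$, change the base to a ring $R$ which realizes it. By properness, after a finite extension of $R$ all points of the geometric generic fibre with $p>0$ extend to sections. Group these sections according to their closed points and apply Theorem \ref{local} to each group, q.e.d.

\medskip
For $d=2$ let $\tilde p(n,\La)$ be the number of parameters of all lattices of rank $n$, orientable or not.

\begin{corollary}\label{all}
For every degeneration of surfaces, $\sum_{i=1}^s\tilde p(n,\La_i)\le\tilde p(n+1,\La_0)$. In particular, for each $\gamma>0$ the number $\limsup_n\tilde p(n,\La)/n^\gamma$ does not increase under deformation.
\end{corollary}

\pf The lattice $M'=M\oplus(\det M)^{-1}$ is orientable. It has only finitely many direct summands up to isomorphism, so $k(M)$ is algebraic over $k(M')$. Hence $\tilde p(n,\La)\le p(n+1,\La)\le\tilde p(n+1,\La)$, and Theorem \ref{local} applies, q.e.d.

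\section{Dimension three}

The definitions of lattices and degenerations make sense with three parameters, but Theorem \ref{local} does not survive.

\begin{proposition}\label{three}
There is a commutative degeneration of dimension $3$ such that every $\La_0$--lattice of rank $2$ is free, while $\La_1$ has a two--parameter family of pairwise non--isomorphic orientable lattices of rank $2$.
\end{proposition}

\pf Let $B=k[[x_0,\dots,x_3]]/(F)$, where $F$ defines a smooth quintic surface. Over a power series subring $S$ in three variables, write $B=S\oplus B'$ with $B'\simeq S^4$. Put $R=k[[\pi]]$ and $\La=S[[\pi]]\oplus\pi B'[[\pi]]\subset B[[\pi]]$, and mark the vertex. Then $\La_1=B_{\bar K}$, while $\La_0=S\oplus S^4$, the second summand being an ideal of square zero.

If a point of the quintic is given by linear forms $l_1,l_2,l_3$, then $F=\sum l_ig_i$ is the Pfaffian of an alternating $4\times4$ matrix with entries $\pm l_i,\pm g_i$. Its cokernel is a lattice of rank 2. This lattice is the image of the Pfaffian adjoint matrix, so it carries an alternating form which is non--degenerate on the punctured spectrum. Thus it is orientable. Its Fitting ideal $(l_1,l_2,l_3,g_1,g_2,g_3)$ determines the point. This gives the required family.

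Now let $M$ be a $\La_0$--lattice of rank 2, after any extension of $k$, and let $E$ be its bundle. Let $E'$ be the restriction of $E$ to the punctured spectrum of $S$. There is an exact sequence $0\to E'^{\,4}\to E\to E'\to0$, and $H^1(E)=0$ since $M$ has depth 3. Hence $H^0(E')$ maps onto $H^1(E')^4$. The reflexive $S$--module $H^0(E')$ has a minimal resolution $0\to S^b\to S^{b+2}\to H^0(E')\to0$. As $E'$ is self--dual, $H^1(E')$ is the cokernel of the transposed map $S^{b+2}\to S^b$, and so needs $b$ generators. Thus $4b\le b+2$, whence $b=0$. Therefore $E'$ is trivial, its sections lift to $E$, and $M=H^0(E)$ is free, q.e.d.

\end{document}
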